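\documentclass[twocolumn,aps,prd,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Lepton-Universal Flavoured $B-L$ Symmetry, Leptogenesis and Anomalous Rare $B$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study flavoured $U(1)$ gauge symmetries that survive to the TeV scale alongside two superheavy right-handed neutrinos, now that rare $B$ decays are known to respect electron--muon universality. With three right-handed neutrinos, exactly one such symmetry leaves the light quarks neutral and gives electrons and muons the same non-zero vector coupling: $B_3-L_e-L_\mu+L_\tau$. We construct a renormalisable model in which its gauge boson generates a universal $\delta C_9\simeq-1$ without charged lepton flavour violation, and in which the gauge couplings stay perturbative up to the Planck scale. The gauge symmetry makes $B/3-L_\tau$ accidentally conserved, so the TeV-scale third neutrino cannot erase the asymmetry from high-scale leptogenesis. Finally, we give in closed form every anomaly-free $U(1)$, chiral or vectorial, with two superheavy neutrinos, universal light quarks and renormalisable third-family Yukawa couplings.
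\end{abstract}

\maketitle

\section{Introduction}

Adding three right-handed neutrinos to the Standard Model (SM) accounts for neutrino masses through the seesaw mechanism~\cite{seesaw} and for the baryon asymmetry through leptogenesis~\cite{FY}. Only two of them have to be superheavy~\cite{FGY}, so the third may be charged under a gauge symmetry that is broken near a TeV. Alonso, Cox, Han and Yanagida~\cite{ACHY} used this observation to explain the hints of lepton universality violation in $b\to s\ell\ell$ with a third-generation $U(1)_{(B-L)_3}$, whose coupling is perturbative up to the Planck scale. They also listed two classes of vectorial $U(1)$ compatible with leptogenesis, and left the chiral case largely open.

Two later developments affect this picture. First, the ratios $R_{K^{(*)}}$ now agree with the SM~\cite{LHCb}. The remaining tensions point to a shift common to electrons and muons, with fits giving $\delta C_9\approx-0.8$~\cite{GSSS} to $-1.2$~\cite{Alguero}, although hadronic effects could imitate it~\cite{Ciuchini}. The $(B-L)_3$ current cannot supply such a shift. Its lepton coupling matrix $\Gamma$ has rank one, so $|\Gamma_{e\mu}|^2=\Gamma_{ee}\Gamma_{\mu\mu}$, and universality implies an unsuppressed $\mu\to3e$ amplitude. Second, the light third neutrino can wash out the asymmetry produced by the heavy ones. In Ref.~\cite{KYY} this is prevented by an additional $\mathbb Z_2$ symmetry.

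The benchmark $Z'$ models for the present data gauge $3B_3-L$~\cite{GSSS} or $3B_3-L_e-2L_\mu$, the Plan B model~\cite{AM,ABB}. Their right-handed neutrinos have charges $(-1,-1,-1)$ and $(-1,-2,0)$. At most one of these can be heavy while the $U(1)$ is unbroken, so the connection to high-scale leptogenesis is lost.

In this letter we restore that connection. We show that a single symmetry combines two superheavy neutrinos with neutral light quarks and a universal vector coupling to $e$ and $\mu$. We build a complete model around it, in which the same symmetry protects the baryon asymmetry. We then extend the classification of Ref.~\cite{ACHY} to chiral charges. The statements on charges and conservation laws are exact. The phenomenology uses analytic formulae and published limits, and we perform no global fit.

\section{Model}\label{sec:model}

We denote the $U(1)_X$ charges of $q_L,u_R,d_R,l_L,e_R,\nu_R$ by $q,u,d,l,e,\nu$, and let sums run over the three generations. The anomaly conditions are~\cite{Atlas}
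\begin{align}
\textstyle\sum u&=\textstyle4\sum q+\sum\nu\,, &\textstyle\sum l&=\textstyle-3\sum q\,,\nonumber\\
\textstyle\sum d&=\textstyle-2\sum q-\sum\nu\,, &\textstyle\sum e&=\textstyle-6\sum q-\sum\nu\,,\label{lin}
\end{align}
together with
\begin{align}
&\textstyle\sum\left(q^2-2u^2+d^2-l^2+e^2\right)=0\,,\label{quad}\\
&\textstyle\sum\left(6q^3-3u^3-3d^3+2l^3-e^3-\nu^3\right)=0\,.\label{cub}
\end{align}
We impose three requirements:
\begin{itemize}
\item[(a)] the Majorana mass matrix allowed by the unbroken $U(1)_X$ has rank at least two;
\item[(b)] the first two quark generations are neutral, which keeps the LHC bounds weak;
\item[(c)] $e_L,e_R,\mu_L,\mu_R$ share one non-zero charge, as needed for a universal $\delta C_9$ with $\delta C_{10}=0$.
\end{itemize}
\emph{Up to normalisation, these fix the charges of all SM fermions to be}
\begin{equation}\label{X}
X=B_3-L_e-L_\mu+L_\tau\,,
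\end{equation}
\emph{with $\nu=(x,-x,-1)$ for an arbitrary $x$.} Here $B_3$ is third-generation baryon number. Vectorial third-generation charges are not assumed, and nothing is assumed about the Higgs sector.

To prove this, note that a Majorana matrix of rank at least two has a non-zero off-diagonal entry or two non-zero diagonal entries. In both cases two neutrinos have charges summing to zero. Thus (a) is equivalent to
\begin{equation}\label{pair}
\nu=(x,-x,n)
\end{equation}
up to relabelling, and $x$ drops out of Eqs.~(\ref{lin})--(\ref{cub}).

By Eq.~(\ref{lin}), the six sums $\sum q,\dots,\sum\nu=n$ are the charges of one generation under a combination of hypercharge and $B-L$. They therefore obey the one-generation versions of Eqs.~(\ref{quad}) and (\ref{cub}). Subtract these from the three-generation equations. The quarks cancel by (b) and the neutrinos cancel by Eq.~(\ref{pair}), leaving
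\begin{align}
\textstyle(\sum l)^2-\sum l^2&=\textstyle(\sum e)^2-\sum e^2\,,\label{r2}\\
\textstyle2\left[(\sum l)^3-\sum l^3\right]&=\textstyle(\sum e)^3-\sum e^3\,.\label{r3}
\end{align}
By (c), $l=(a,a,b)$ and $e=(a,a,b')$ with $a\neq0$. Equation~(\ref{r2}) reads $2a(a+2b)=2a(a+2b')$, so $b'=b$. Equation~(\ref{r3}) then reads $12a(a+b)^2=6a(a+b)^2$, so $b=-a$. Setting $a=-1$, Eq.~(\ref{lin}) gives $q_3=u_3=d_3=1/3$ and $n=-1$. These charges solve all the equations, which completes the proof.\footnote{The charged-fermion assignment in Eq.~(\ref{X}) lies in the general vectorial families of Refs.~\cite{ADN,AM}, where $\nu=l$, but is not among the points fitted in Ref.~\cite{AM}. A similar sign pattern appears in the $B+3(L_e-L_\mu-L_\tau)$ model~\cite{HR}. The new elements here are uniqueness and the use of the neutral pair $x=0$.}

We take $x=0$, so that $\nu_R^{1,2}$ have unrestricted Majorana masses. The SM Higgs $H$ is neutral. As in Ref.~\cite{ACHY}, we introduce singlet scalars $\phi_q(+\frac13)$, $\phi_l(+1)$, $\chi(+2)$ and neutral vector-like quarks $Q,U,D$. In place of vector-like leptons we add two Higgs doublets $H_\pm$ with $X=\pm1$. The most general renormalisable lepton couplings are then
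\begin{align}
-\mathcal L={}&\bar l_\alpha \hat Y_e^{\alpha\beta}H e_{R\beta}+Y_\tau\,\bar l_\tau H\tau_R+y_\alpha\,\bar l_\alpha\tilde H\nu_R^3\nonumber\\
&+\big(h_{\alpha i}\,\bar l_\alpha\tilde H_++h_{\tau i}\,\bar l_\tau\tilde H_-\big)\nu_R^i+\tfrac12M_i\,\bar\nu_R^{ic}\nu_R^i\nonumber\\
&+\lambda_i\phi_l\,\bar\nu_R^{ic}\nu_R^3+\tfrac12\lambda_\chi\chi\,\bar\nu_R^{3c}\nu_R^3+h.c.\,,\label{Lag}
\end{align}
with $\alpha,\beta=e,\mu$ and $i=1,2$. The bilinears $\bar l e_R$ have charge $0$ or $\pm2$, and the quark bilinears have charge $0$ or $\pm\frac13$. Hence $H_\pm$ couple to no charged right-handed fermion: they are neutrinophilic doublets~\cite{Ma} as a consequence of the gauge symmetry. The bilinear $\bar l_\tau\nu_R^3$ has charge $-2$, so $\nu_R^3$ has no Yukawa coupling to $l_\tau$.

The potential contains $\phi_lH_+^\dagger H$, $\phi_l^*H_-^\dagger H$, $\chi^*\phi_l^2$ and $\phi_l^*\phi_q^3$. These four terms remove every phase symmetry of the six scalar multiplets except $Y$ and $X$. The first two induce expectation values $v_\pm$ for $H_\pm$, whose masses we take to be a few TeV. We normalise $v_H^2+v_+^2+v_-^2=v^2=(174\,\text{GeV})^2$. The $Z$--$Z'$ mass mixing is proportional to $v_+^2-v_-^2$, and we choose $v_+=v_-$. The $Z'$ mass is
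\begin{equation}
M^2\simeq2g^2\left(\tfrac19\langle\phi_q\rangle^2+\langle\phi_l\rangle^2+4\langle\chi\rangle^2\right).
\end{equation}

The light neutrino masses can reproduce the oscillation data. For simplicity we let $\nu_R^1$ couple only to $l_\tau$, and take $\lambda_i$ to be as small as $y_\alpha\sim10^{-6}$. The latter choice is technically natural, since both couplings break $\nu_R^3\to-\nu_R^3$. With $m_3=\lambda_\chi\langle\chi\rangle$ and $\hat\tau=(0,0,1)^T$, the seesaw formula gives, up to an overall sign,
\begin{align}
m_\nu&=\delta_1\,\hat\tau\hat\tau^T+AA^T+CC^T\,,\qquad \delta_1=h_{\tau1}^2v_-^2/M_1\,,\nonumber\\
A&=(h_{e2}v_+,\,h_{\mu2}v_+,\,h_{\tau2}v_-)^T/\sqrt{M_2}\,,\nonumber\\
C&=(y_e,\,y_\mu,\,0)^T\,v_H/\sqrt{m_3}\,.\label{mnu}
\end{align}
Let $m'=m_\nu-\delta_1\hat\tau\hat\tau^T$ be any symmetric matrix of rank two with $m'_{\tau\tau}\neq0$, and set $A=m'\hat\tau/\sqrt{m'_{\tau\tau}}$. Then $m'-AA^T$ has rank one and a vanishing $\tau$ row, so it is of the form $CC^T$. Below we use $|\delta_1|\simeq2\times10^{-4}\,$eV. The rank condition then only requires a lightest mass $\lesssim10^{-4}\,$eV for normal ordering, and leaves the mixing angles and mass splittings free.

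The quark masses arise exactly as in Ref.~\cite{ACHY}. Integrating out $Q$ and $D$ gives
\begin{equation}\label{Yd}
Y_d=\begin{pmatrix}\hat Y_d&-\frac{Y_D'\phi_q^*}{M_D}Y_D\\[2pt]-\frac{Y_Q'\phi_q}{M_Q}Y_Q^T&Y_b\end{pmatrix},
\end{equation}
and similarly for $Y_u$. All entries are independent, so the rotations to the mass basis are constrained only by $V_{CKM}$. Write the charged down-type gauge eigenstates as $\sum_jz_jd_{Lj}$ and $\sum_jz^R_jd_{Rj}$, where $z$ and $z^R$ are unit vectors. For left-handed up quarks the corresponding vector is $z^u_i=\sum_jV_{ij}^*z_j$. We choose $z_{s,b}$ and $z^R_{s,b}$ real, no mixing for $u_R$, and
\begin{equation}\label{ansatz}
z_d=-\frac{V_{ub}^*}{V_{ud}^*}\,z_b\,,\qquad z_d^R=0\,,\qquad r\equiv\frac{z^R_sz^R_b}{z_sz_b}\,.
\end{equation}
The interaction is $-gZ'_\mu J^\mu$, where
\begin{align}
J^\mu\supset{}&\tfrac13z_i^*z_j\,\bar d_{Li}\gamma^\mu d_{Lj}+\tfrac13z_i^{R*}z_j^R\,\bar d_{Ri}\gamma^\mu d_{Rj}\nonumber\\
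&-\bar e\gamma^\mu e-\bar\mu\gamma^\mu\mu+\bar\tau\gamma^\mu\tau\,.\label{J}
\end{align}
The lepton current already has this form in the mass basis, because $\hat Y_e$ is diagonalised by rotations that commute with $X$.

\section{Low energy phenomenology}

We illustrate the constraints with the point
\begin{equation}\label{bench}
M=2.1\,\text{TeV},\quad g=0.30,\quad z_s=0.12,\quad r=0.115\,.
\end{equation}
It has $M/g=7\,$TeV, which is obtained for example with $(\langle\phi_q\rangle,\langle\phi_l\rangle,\langle\chi\rangle)\simeq(10,1.4,1.7)\,$TeV. Kinetic mixing with hypercharge is a free parameter. We assume that it is negligible at the scale $M$, as is done in Ref.~\cite{ABB}.

\subsection{Semi-leptonic $B$ Decays}

We use the standard normalisation $\mathcal L=\mathcal N\,C_9^\ell\,(\bar s\gamma_\mu b_L)(\bar\ell\gamma^\mu\ell)$, with
\begin{equation}
\mathcal N=\frac{4G_F}{\sqrt2}\frac{\alpha}{4\pi}V_{tb}V_{ts}^*\simeq-8.1\times10^{-4}\,\text{TeV}^{-2}
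\end{equation}
for $\alpha=1/133$ and $V_{tb}V_{ts}^*=-0.041$. Tree-level exchange gives $\mathcal L=-g^2J^2/2M^2$, and hence
\begin{equation}\label{C9}
\delta C_9^e=\delta C_9^\mu=\frac{g^2z_sz_b}{3M^2\mathcal N}\simeq-1.0\,\frac{z_s}{0.12}\left(\frac{7\,\text{TeV}}{M/g}\right)^2 .
\end{equation}
In addition $\delta C_9^\tau=-\delta C_9^\mu$, $\delta C_9'=r\,\delta C_9$ and $\delta C_{10}=\delta C_{10}'=0$. The shift therefore lies in the range preferred by the fits, while $R_{K^{(*)}}$ and $B_s\to\mu\mu$ keep their SM values.

The coefficient for $b\to s\nu\bar\nu$, equal to $-6.4$ in the SM, moves by $\delta C_9^\ell/2$ for each flavour~\cite{Crivellin}. This raises the $B\to K^{(*)}\nu\bar\nu$ rates by only about $6\%$.

\subsection{Meson Mixing}

For a lepton-universal $Z'$, it is well known that $B_s$ mixing and LEP together limit $\delta C_9$~\cite{BDG,AS}. It is also known that a small right-handed coupling relaxes the mixing bound. With $\Gamma^{L,R}$ the $Z'\bar sb$ couplings, Ref.~\cite{Crivellin} gives
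\begin{equation}
\frac{\Delta m_{B_s}}{\Delta m_{B_s}^{\rm SM}}-1\simeq\frac{5700\,\text{TeV}^2}{M^2}\left[(\Gamma^L)^2+(\Gamma^R)^2-8.8\,\Gamma^L\Gamma^R\right],
\end{equation}
where the coefficients vary by about $3\%$ between $M=1$ and $3\,$TeV. Inserting $\Gamma^L=gz_sz_b/3$ and $\Gamma^R=r\Gamma^L$ at $M/g=7\,$TeV, we obtain
\begin{equation}
\frac{\Delta m_{B_s}}{\Delta m_{B_s}^{\rm SM}}-1\simeq0.18\,(\delta C_9)^2\left(1-8.8\,r+r^2\right).
\end{equation}
We require this to be below $0.04$ in magnitude, which is comparable to the uncertainty of the SM prediction~\cite{DKLR}. For $r=0$ this allows only $|\delta C_9|\lesssim0.47$. The value $\delta C_9=-1$ is allowed for
\begin{equation}
0.09\lesssim r\lesssim0.14\,.
\end{equation}
Reaching the full shift thus relies on a moderate cancellation, for which the quark $Q$ in Eq.~(\ref{Yd}) supplies the right-handed mixing.

In the up sector, Eq.~(\ref{ansatz}) gives $z^u_u=V_{us}^*z_s\simeq0.027$ and $z^u_c\simeq0.16$. With the hadronic inputs of Ref.~\cite{ACHY}, namely $f_D=207\,$MeV, $B_D=0.76$ and a running factor $c\simeq0.8$,
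\begin{equation}
\Delta m_D^{NP}=\frac23f_D^2B_Dm_D\,c\,\frac{g^2|z^u_uz^u_c|^2}{18M^2}\simeq7\times10^{-16}\,\text{GeV}.
\end{equation}
This is a tenth of the measured splitting~\cite{HFLAV}. Our choice of $z_d$ makes $z_u^u$ real and leaves this amplitude with a phase of only $0.01$.

The same choice gives $|z_d|\simeq0.004$. The operators $(\bar s\gamma^\mu d_L)^2$ and $(\bar b\gamma^\mu d_L)^2$ then have coefficients $g^2|z_dz_{s,b}|^2/18M^2\simeq2\times10^{-10}$ and $2\times10^{-8}\,\text{TeV}^{-2}$. These lie well below the bounds on their imaginary parts, $3\times10^{-9}$ and $10^{-6}\,\text{TeV}^{-2}$~\cite{INP}.

\subsection{Lepton Flavour Violation}

The $Z'$ and the scalars all have flavour-diagonal couplings to pairs of charged leptons. The only sources of flavour violation in Eq.~(\ref{Lag}) are the neutrino Yukawa couplings. Their effects in charged leptons are suppressed by $|y|^2v^2/m_3^2$ or $|h|^2v^2/M_i^2$, and are unobservable. In contrast to Ref.~\cite{ACHY}, no lepton mixing angle has to be chosen to avoid $\tau\to3\mu$ or $\mu\to3e$.

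\subsection{Collider Searches}

At LEP the $Z'$ acts as a vector--vector contact interaction with scale $\Lambda=\sqrt{4\pi}\,M/g=24.8\,$TeV. This exceeds the $95\%$ CL limits in each of the $ee$, $\mu\mu$ and $\tau\tau$ channels, for either sign of the interference. It also exceeds the strongest combined limit on this interaction, $24.6\,$TeV~\cite{LEP}.

At the LHC production is dominated by $b\bar b\to Z'$, so we can rescale the Plan B result. That model has $b$-quark coupling $0.206\,M/(3\,\text{TeV})$ at its best fit and $\text{BR}(\mu\mu)=8/27$. At this point the ATLAS di-muon search requires $M>1.2\,$TeV~\cite{ABB}. In our model the $b$-quark coupling is $g/3=M/(21\,\text{TeV})$. The squared charges of the SM fermions sum to $31/3$, so $\text{BR}(ee)=\text{BR}(\mu\mu)\lesssim6/31$. At equal masses, the rate in each channel relative to the Plan B di-muon rate is therefore at most about
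\begin{equation}
\left(\frac{1/21}{0.206/3}\right)^2\frac{6/31}{8/27}\simeq0.31\,.
\end{equation}
The point in Eq.~(\ref{bench}) is safely allowed.

The gauge couplings set an upper limit on $M$. Including kinetic mixing, the matrix $\alpha^{-1}$ of inverse abelian couplings runs at one loop as $d\alpha^{-1}/d\ln\mu=-b/2\pi$. Here $b_{AB}=\frac23\sum_fA_fB_f+\frac13\sum_sA_sB_s$, summed over Weyl fermions and complex scalars. Our field content gives
\begin{align}
b_{XX}&=\tfrac23\cdot\tfrac{34}{3}+\tfrac13\cdot\tfrac{82}{9}=\tfrac{286}{27}\,,\qquad b_{XY}=\tfrac23\cdot\tfrac83=\tfrac{16}{9}\,,\nonumber\\
b_{YY}&=\tfrac{41}{6}+\tfrac{22}{9}+\tfrac13=\tfrac{173}{18}\,.
\end{align}
We conservatively let every state contribute from $M$, where $\alpha_Y^{-1}\simeq95$. With $\ln(M_{Pl}/M)=36.3$ and $g=0.30$,
\begin{equation}
\alpha^{-1}(M_{Pl})\simeq\begin{pmatrix}78&-10\\-10&39\end{pmatrix}.
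\end{equation}
Both eigenvalues are large. They remain positive for $g\lesssim0.44$, that is for $M\lesssim3.1\,$TeV at $M/g=7\,$TeV. The $SU(2)_L$ and $SU(3)_c$ couplings remain asymptotically free, with coefficients $-5/6$ and $-13/3$. As in Ref.~\cite{ACHY}, the perturbativity claim concerns the gauge couplings only.

\subsection{Heavy Fermions}

The vector-like quarks can be well out of reach. For masses of $30\,$TeV and $Y_U'=1$, the largest mixing that we need, $z_c^u$, requires $|Y_U|\simeq0.4$. The resulting shifts in $Z$ couplings are of order $|Y_U|^2v^2/M_U^2\sim5\times10^{-6}$. The box contribution to kaon mixing, $(Y_UY_U^\dagger)_{sd}^2/128\pi^2M_U^2$, is of order $10^{-10}\,\text{TeV}^{-2}$. The couplings needed in the down sector are smaller still.

\section{Leptogenesis}

Once $\nu_R^{1,2}$ have decoupled, $l_\tau$ and $\tau_R$ appear only in their gauge-kinetic terms and in the $Y_\tau$ term of Eq.~(\ref{Lag}). Tau number is then a classical symmetry. No scalar carries it, so no expectation value breaks it. The same is true of baryon number. The combination
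\begin{equation}
\Delta_\tau=B/3-L_\tau
\end{equation}
is also respected by sphalerons. \emph{It is therefore conserved, up to operators suppressed by $1/M_{1,2}$, for any mass and Yukawa couplings of $\nu_R^3$.} Storing the asymmetry in a conserved flavour is an old idea~\cite{DR}, and has been used with gauged $B-3L_\tau$~\cite{MS}. Here it follows from the charges in Eq.~(\ref{X}) and needs no discrete symmetry. The neutrino $\nu_R^3$ can thus generate part of $m_\nu$, as in Eq.~(\ref{mnu}).

To relate $\Delta_\tau$ to $B$, consider the SM plasma just before sphalerons decouple. Yukawa equilibrium, sphaleron equilibrium and hypercharge neutrality give~\cite{HT}
\begin{equation}
\textstyle\sum_f\mu_{l_f}=-9\mu_q\,,\qquad\mu_H=-\frac{12}{7}\mu_q\,.
\end{equation}
In common units, $B=12\mu_q$ and $L_f=3\mu_{l_f}-\mu_H$. Complete washout by $\nu_R^3$ imposes $\mu_{l_e}=\mu_{l_\mu}=-\mu_H$. It follows that $\mu_{l_\tau}=-\frac{87}{7}\mu_q$ and $\Delta_\tau=\frac{277}{7}\mu_q$, so
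\begin{equation}\label{BD}
B=\frac{84}{277}\,\Delta_\tau\,.
\end{equation}
Without washout, an asymmetry created in the $\tau$ flavour would give $B=\frac{28}{79}\Delta_\tau$. Even complete washout therefore costs only $14\%$.

The asymmetry is produced in $\nu_R^1\to l_\tau H_-$ decays, with $M_1\ll M_2$. Since $\nu_R^1$ has a single decay channel, the standard CP asymmetry~\cite{CRV} applies:
\begin{equation}
|\epsilon|=\frac{3}{16\pi}\frac{M_1}{M_2}|h_{\tau2}|^2|\sin2\varphi|=\frac{3}{16\pi}\frac{M_1|m'_{\tau\tau}|}{v_-^2}|\sin2\varphi|\,.
\end{equation}
The phase $\varphi=\arg(h_{\tau2}/h_{\tau1})$ is free. The enhancement at small $v_-$ is familiar from neutrinophilic models~\cite{HS}. We take
\begin{align}
&M_1=2\times10^{10}\,\text{GeV},\quad M_2=10^{12}\,\text{GeV},\quad v_\pm=25\,\text{GeV},\nonumber\\
&\tilde m_1\equiv|h_{\tau1}|^2v^2/M_1=0.01\,\text{eV},
\end{align}
and $|m'_{\tau\tau}|\simeq0.025\,$eV, as appropriate for normal ordering. Then $|h_{\tau2}|\simeq0.2$ and $|\epsilon|\simeq4.8\times10^{-5}|\sin2\varphi|$.

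We estimate the yield with the analytic results of Ref.~\cite{BDP}. These give $\eta_B\simeq0.96\times10^{-2}\epsilon\kappa$, with efficiency $\kappa=(2\pm1)\times10^{-2}$ at this $\tilde m_1$. Scatterings with $\Delta L=2$ damp the result by
\begin{equation}
\exp\left[-\frac{0.186}{z_B}\frac{M_1}{10^{10}\,\text{GeV}}\left(\frac{\bar m}{\text{eV}}\right)^2\right],\qquad z_B\simeq6\,.
\end{equation}
In our case $\bar m\lesssim(v/v_-)^2\times0.05\,$eV, so this factor is at least about $0.7$. The additional particles dilute the asymmetry by $106.75/166.5\simeq0.64$, and Eq.~(\ref{BD}) contributes a factor $0.86$. Assuming a reheating temperature between $M_1$ and $M_2$ and no later entropy release,
\begin{equation}
|\eta_B|\approx3\times10^{-9}\,|\sin2\varphi|\,.
\end{equation}
This estimate is subject to order-one spectator and thermal corrections. Its maximum is five times the observed $6\times10^{-10}$, and the sign is fixed by the choice of $\varphi$.

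\section{Outlook}

The model above belongs to a larger family, which can be determined completely. The general solution of Eqs.~(\ref{lin})--(\ref{cub}) is known~\cite{AGTS}, but physical conditions become further Diophantine equations for its parameters. We therefore solve the constrained problem directly. We keep (a), and replace (b) and (c) by:
\begin{itemize}
\item[(b$'$)] each quark species has equal charges in the first two generations, which suppresses $K^0$ and $D^0$ mixing;
\item[(c$'$)] the $t$, $b$ and $\tau$ Yukawa couplings to $H$ are allowed.
\end{itemize}
Conditions (a) and (b$'$) are those of Ref.~\cite{ACHY}, while (c$'$) is weaker than their assumption of vectorial charges. After adding a multiple of hypercharge to make $H$ neutral, the charges take the form
\begin{align}
q_L&:(q,\,q,\,p)\,, & l_L&:(a+\xi,\,a-\xi,\,b)\,,\nonumber\\
u_R&:(q+k,\,q+k,\,p)\,, & e_R&:(a-k+\zeta,\,a-k-\zeta,\,b)\,,\nonumber\\
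d_R&:(q-k,\,q-k,\,p)\,, & \nu_R&:(x,\,-x,\,2a+b+2k)\,,\label{gen}
\end{align}
with $p=-2q-(2a+b)/3$. Define $w=a+b+k$. We show in appendix~\ref{app} that these charges are anomaly-free if and only if
\begin{align}
2k(3q+a)&=\zeta^2-\xi^2\,,\label{A}\\
a\,(2\xi^2-\zeta^2-w^2)&=k\,(w^2-\xi^2)\,.\label{B}
\end{align}
\emph{Up to normalisation and relabelling, the following list of solutions is complete.}

\emph{1. Vectorial, $k=0$.} For arbitrary $q,y,n$, and with the lepton charges in any order,
\begin{equation}\label{vec}
T_Q=\text{diag}(q,\,q,\,-2q-\tfrac n3)\,,\quad T_L=\text{diag}(y,-y,\,n)\,.
\end{equation}

\emph{2. Chiral, $k=1$.} For arbitrary $\xi,\zeta,w$ with $2\xi^2\neq\zeta^2+w^2$,
\begin{equation}
a=\frac{w^2-\xi^2}{2\xi^2-\zeta^2-w^2}\,,\qquad q=\frac{\zeta^2-\xi^2}{6}-\frac a3\,.
\end{equation}

\emph{3. Chiral, $k=1$.} For arbitrary $a$ and $\xi$, with $\zeta^2=w^2=\xi^2$ and $q=-a/3$.

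The two classes of Ref.~\cite{ACHY} are the cases $y=0$ and $n=0$ of Eq.~(\ref{vec}). If one insists on $\nu=l$, the other cases contain only one heavy Dirac neutrino. Choosing $x=0$ removes this obstacle, and Eq.~(\ref{X}) is an example.

Electron--muon universality means $\xi=\zeta=0$. The equations then factorise as $k(3q+a)=0$ and $(a+k)w^2=0$, so exactly four classes remain. Two are vectorial, with $T_L\propto(0,0,1)$ or $(1,1,-1)$. The other two act on the SM fermions as
\begin{align}
&c_1Y_{12}+c_2(B-L)_3\,,\nonumber\\
&c_1Y_{12}+c_2\left[(B-L)_{12}-(B-L)_3\right],
\end{align}
where the subscript $12$ refers to the first two generations.

Finally, Ref.~\cite{ACHY} identified flavoured $U(1)_{5\rm ness}$ as the only chiral option compatible with $SU(5)$. Conditions (a) and (b$'$) in fact allow infinitely many. Give the $\mathbf{10}$'s charges $(t,t,T-2t)$. The linear conditions then fix the $\bar{\mathbf 5}$ charges to be $(f,f,-3T-2f)$ and the $\nu_R^c$ charges to be $(x,-x,5T)$. The quadratic condition holds automatically, and the cubic one becomes
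\begin{equation}
2t(T-t)^2+f(3T+f)^2=0\,.
\end{equation}
In terms of $\rho=T-t$ and $\sigma=3T+f$, this reads $T(2\rho^2-3\sigma^2)=2\rho^3-\sigma^3$. It determines $T$ for every rational $(\rho,\sigma)\neq(0,0)$, and flavoured $5$ness is the point $(1,3)$. The only other solution, $\rho=\sigma=0$, has $\mathbf{10}=(1,1,-1)$ and $\bar{\mathbf 5}=(-3,-3,3)$. It is the $SU(5)$ counterpart of the sign pattern in Eq.~(\ref{X}).

\appendix

\section{Solution of the anomaly conditions}\label{app}

Adding a multiple of hypercharge preserves Eqs.~(\ref{lin})--(\ref{cub}) and conditions (a), (b$'$) and (c$'$), so we may take $H$ neutral. Condition (c$'$) then gives $q_3=u_3=d_3\equiv p$ and $l_3=e_3\equiv b$.

Equation~(\ref{lin}) implies $\sum u+\sum d=2\sum q$. With (b$'$), the light quark charges are therefore $q$, $q+k$ and $q-k$ for some $k$. The remaining linear conditions become
\begin{equation}
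\textstyle\sum l=-3\sum q\,,\quad n=\sum l+2k\,,\quad\sum e=\sum l-2k\,.
\end{equation}
Their general solution is Eq.~(\ref{gen}).

The third-generation quarks cancel in both non-linear conditions. In Eq.~(\ref{quad}) the light quarks give $-12qk-2k^2$, and the leptons give $-4ak+2k^2+2\zeta^2-2\xi^2$. The sum vanishes precisely when Eq.~(\ref{A}) holds.

In Eq.~(\ref{cub}) the light quarks give $-36qk^2$. The other terms are
\begin{align}
\textstyle2\sum l^3&=4a^3+12a\xi^2+2b^3\,,\nonumber\\
\textstyle\sum e^3&=2(a-k)^3+6(a-k)\zeta^2+b^3\,,\nonumber\\
n^3&=2(a+k)^3+6(a+k)w^2+b^3\,.
\end{align}
Using $4a^3-2(a-k)^3-2(a+k)^3=-12ak^2$, the cubic anomaly equals
\begin{equation}
-12k^2(3q+a)+12a\xi^2-6(a-k)\zeta^2-6(a+k)w^2\,.
\end{equation}
By Eq.~(\ref{A}) the first term is $-6k(\zeta^2-\xi^2)$. Substituting this gives Eq.~(\ref{B}).

Suppose $k=0$. Equation~(\ref{A}) gives $\zeta=\pm\xi$, and exchanging the first two $e_R$ fields if necessary makes the charges vectorial. Equation~(\ref{B}) becomes $a(\xi^2-w^2)=0$. If $a=0$ then $l_1=-l_2$, and if $w=\pm\xi$ then $l_3=-(a\mp\xi)$. In either case two lepton charges are opposite, which is class 1.

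If $k\neq0$ we normalise $k=1$. Equation~(\ref{A}) fixes $q$, and Eq.~(\ref{B}) is linear in $a$. When its coefficient is non-zero we obtain class 2. Otherwise $w^2=\xi^2$ and hence $\zeta^2=\xi^2$, which is class 3. In both cases $b=w-a-1$.

As a check, take $(\xi,\zeta,w)=(0,1,1)$ in class 2 and multiply by six. The charges of $q_L,u_R,d_R$ are $(2,2,-3)$, $(8,8,-3)$, $(-4,-4,-3)$. Those of $l_L,e_R$ are $(-3,-3,3)$, $(-3,-15,3)$, and $n=9$. Equation~(\ref{quad}) gives $17-274+41-27+243=0$, and Eq.~(\ref{cub}) gives $-66-2991+465-54+3375-729=0$.

Lastly, for rational charges the vector coupling in (c) can be derived instead of assumed. Keep (a) and (b). Require only electron--muon universality, a neutral $H$ and an allowed top Yukawa coupling. Then $u_3=q_3$, so Eq.~(\ref{lin}) makes the quarks vectorial and gives $\sum l=\sum e=n\equiv3m$.

Write $l=(m+\delta,m+\delta,m-2\delta)$, and similarly for $e$ with $\delta'$. Equation~(\ref{quad}) gives $\delta'=\pm\delta$. For $\delta'=-\delta$, Eq.~(\ref{cub}) becomes
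\begin{equation}
4m^3-3m\delta^2+3\delta^3=0\,.
\end{equation}
This cubic is irreducible by Eisenstein's criterion at the prime $3$, so it has no non-zero rational solution. For $\delta'=\delta$ we have $l=e=(a,a,b)$, and Eq.~(\ref{r3}) gives $a(a+b)^2=0$. The only possibilities are therefore $(B-L)_3$ and the symmetry in Eq.~(\ref{X}).

\end{document}
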